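\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{\operatorname{Ca}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Fisher volume under a curvature bound]{Heat-Kernel Fisher Volume under a Curvature Bound: Sharp Stability in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Jang showed that a flat torus maximizes the heat-kernel Fisher volume
$V_t$ among area-preserving conformal perturbations that have small Wiener norm
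and frequencies $t\lambda\le\theta<\tau_*=4.408\ldots$, and asked whether this
threshold persists on curved surfaces. We prove that it does. First, for
uniformly elliptic metrics with $t\|K\|_\infty$ small, we expand $V_t$ to second
order in $K-\bar K$, at all frequencies and with no bound on derivatives of $K$.
Second, we deduce stability below $\tau_*$ in every genus, on a supremum-norm
ball whose radius has the optimal order $\tau_*-\theta$. The inequality is exact
on spheres and tori. On hyperbolic surfaces it has an exponentially small error,
which cannot in general be removed. Third, the unconstrained problem has no
solution: $V_t$ is unbounded on the metrics of fixed area in every conformal
class, for every $t>0$.
\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a closed surface $(M,g)$ of area $A$ assigns to each point $x$
a probability measure $p_t(x,\cdot)\,dA$. The Fisher tensor of this family, its
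normalized volume and the volume deficit are
\[
 J_t(x)=\int_M\frac{d_xp_t\otimes d_xp_t}{p_t}\,dA(y),\quad h_t=2tJ_t,\quad
 V_t(g)=\operatorname{Vol}(M,h_t),\quad E_t(g)=\frac9{t^2}\bigl(A-V_t(g)\bigr).
\]
Cho and Jang \cite{CJ} proposed to find the constant-curvature metric of a
conformal class by maximizing $V_t$ at fixed area. On classes of bounded geometry
(they use $80$ derivatives of the metric) they proved
\begin{equation}\label{eq:CJ}
 V_t(g)=A-2\pi\chi(M)t-\frac{t^2}9\int_MK^2\,dA+O(t^3).
\end{equation}
Their main theorem concerns perturbations that oscillate on the scale $\sqrt t$.
It states that a flat torus is a stable maximizer among conformal perturbations
of small Wiener norm whose Laplace eigenvalues satisfy $t\lambda\le\theta<\tau_*$.
Here $\tau_*$ is the unique positive zero of
\begin{equation}\label{eq:q}
 q(\tau)=\frac{9\mathscr B'(\tau)}{2\tau},\qquad
 \mathscr B(\tau)=\int_0^1\!\!\int_0^1e^{-\tau(u+v-2uv)}(1+\tau uv)^2\,du\,dv .
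\end{equation}
That work leaves three questions open. Does $\tau_*$ govern curved surfaces as
well? How large may the perturbation be? Can the bounds on the geometry be
dropped altogether?

Let $g_c$ have constant curvature $\bar K=2\pi\chi(M)/A$ and Laplacian
$\Delta_c$. For $f$ of mean zero write $g_f=(1+f)g_c$. For any metric $g$ of area
$A$ put
\[
 k=K_g-\bar K,\qquad \Ca(g)=\int_Mk^2\,dA_g,\qquad
 \Q_t(g)=4\int_Mk\;q(-t\Delta_g)k\,dA_g .
\]
Constants depend on $g_c$ only through $\chi(M)$, $A$ and a lower bound for its
injectivity radius. We set $\omega_t=0$ if $\chi(M)\ge0$, and
$\omega_t=e^{-c/t}$, with a suitable constant $c>0$, if $\chi(M)<0$.

The first result replaces \eqref{eq:CJ} by a formula valid at all frequencies.

\begin{thmA}[A finite-scale expansion]
Fix $L\ge1$. There are $\eps_0,c,C>0$ such that every smooth $f$ of mean zero
with $L^{-1}\le1+f\le L$ satisfies
\begin{equation}\label{eq:A}
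 \bigl|E_t(g_f)-E_t(g_c)-\Q_t(g_f)\bigr|\le C\eps\Ca(g_f)+\omega_t\Ca(g_f)^{1/2}
\end{equation}
whenever $\eps:=t(1+\|K_{g_f}\|_\infty)\le\eps_0$. Moreover, with
$\cP=\Delta_c+2\bar K$, for small $t$ and all smooth $f$ of mean zero,
\begin{equation}\label{eq:hess}
 \bigl|\tfrac12D^2E_t(g_c)[f,f]-\br{\cP f,q(-t\Delta_c)\cP f}\bigr|
 \le Ct\|\cP f\|_2^2 .
\end{equation}
\end{thmA}

\noindent For an eigenfunction with eigenvalue $\lambda\ge\delta/t$,
\eqref{eq:hess} gives
$D^2E_t(g_c)[f,f]/(2\lambda^2\|f\|_2^2)=q(t\lambda)+O_\delta(t)$. On the sphere
this is the estimate posed as an open problem in \cite[Section~17]{CJ}.

For the second result let $X_{t,\theta}$ be the span of the eigenfunctions of
$-\Delta_c$ with $0<t\lambda\le\theta$, and let $m_\theta=\min_{[0,\theta]}q$.

\begin{thmB}[Sharp stability in every genus]
Let $\theta>0$ and $0<r<1$. The inequalities
\begin{equation}\label{eq:B}
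 2m_\theta\Ca(g_f)-\omega_t\le E_t(g_f)-E_t(g_c)\le2\Ca(g_f)+\omega_t
\end{equation}
hold for $0<t<t_*(\theta,r)$ and all $f\in X_{t,\theta}$ with
$\|f\|_\infty\le r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\theta<\tau_*$ and $r\le c_0(\tau_*-\theta)$, where $c_0>0$ does not
depend on $\theta$;
\item[(ii)] $r<1$ is arbitrary and $\theta\le\theta_r$, for some
$\theta_r\in(0,\tau_*)$.
\end{enumerate}
If instead $r>1-\theta/\tau_*$, the infimum of $E_t(g_f)-E_t(g_c)$ over these $f$
tends to $-\infty$ as $t\to0$.
\end{thmB}

\noindent Thus the threshold is $\tau_*$ on every surface. The largest
admissible amplitude has exact order $\tau_*-\theta$ near the threshold, and it
tends to $1$ as $\theta\to0$. On a torus, case (i) contains
\cite[Theorem~B]{CJ}: there $\Ca(g_f)$ is comparable to $\|\Delta_cf\|_2^2$, and
the Wiener norm dominates $\|f\|_\infty$.

The third result shows that two natural strengthenings are false.

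\begin{thmC}[Limits of the variational problem]
\textup{(i)} Every conformal class on a closed surface contains smooth metrics
$g_n$ of area $A$ with $V_t(g_n)\to\infty$ for every $t>0$.

\textup{(ii)} Let $g_c$ be hyperbolic, and suppose that its first positive
eigenvalues satisfy $\lambda_1<\lambda_2<\lambda_3$. Then there is a nonconstant
eigenfunction $f$ with $DE_t(g_c)[f]\ne0$ for all $t$ outside a discrete subset
of $(0,\infty)$. For such surfaces, which exist in every genus $\ge3$, the term
$\omega_t$ cannot be removed from \eqref{eq:A} or \eqref{eq:B}.
\end{thmC}

We also obtain an intrinsic form of the expansion (Theorem~\ref{thm:local}) and
the exact regularity behind \eqref{eq:CJ}. Under bounds on curvature and
injectivity radius, \eqref{eq:CJ} holds uniformly if and only if
$\|\nabla K\|_2$ is bounded (Corollary~\ref{cor:sharp}).

The difficulty in Theorem~A is that the error must be small relative to
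$\|k\|_2^2$, although the Fisher density contains terms linear in $k$ at every
order in $t\bar K$. We expand around the model of curvature $\bar K$, in a chart
whose radius grows as $k$ becomes locally small. Rotation invariance turns the
linear term into a radial average of $k$, whose leading part integrates to zero
by Gauss--Bonnet. Invariance under holomorphic changes of chart turns the
quadratic term into a bilinear expression in $k$. The flat computation of
\cite{CJ} then identifies its integral.

The function $q$ and its properties are taken from \cite{CJ}, as are the moment
identities used in Lemma~\ref{lem:W} and the role of the M\"obius directions on
the sphere. Their nonlinear estimates are not needed. Heat-kernel Fisher metrics
go back to \cite{ISS}; see \cite{MPR} for entropy asymptotics and \cite{Ge,CK}
for recent uses. Expansions to second order in curvature with a function of
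$t\Delta$ as coefficient are known for the heat trace from the covariant
perturbation theory of Barvinsky and Vilkovisky \cite{BV,CZ}. Our kernel
estimates use finite propagation speed as in \cite{CGT}. The metrics in
Theorem~C(i) are surfaces with many small bubbles, of the kind studied in
homogenization theory \cite{BK,Kh}.

We do not determine the best constant $c_0$ in Theorem~B, nor whether the
spectral assumption in Theorem~C(ii) is needed. The comparison of different flat
structures in \cite{CJ} is not pursued here.

Section~\ref{sec:notation} fixes notation and recalls the flat response.
Sections~\ref{sec:kernel} and~\ref{sec:plane} study the Fisher density at one
point, and Section~\ref{sec:local} integrates it.
Sections~\ref{sec:second}, \ref{sec:bands} and~\ref{sec:limits} prove
Theorems~A, B and~C.

\section{Conformal charts and the flat response}\label{sec:notation}

\subsection{Notation and conventions}
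Surfaces are smooth, connected and oriented, and $M$ is closed. We write
$P_s=e^{s\Delta}$, $D_r=\{|z|<r\}\subset\mathbb C$, $\br z=1+|z|$ and
$\lg s=1+\log_+(1/s)$. The Euclidean Laplacian is $\Delta_0$. Fix a smooth radial
cutoff $0\le\zeta\le1$, equal to $1$ on $D_1$ and supported in $D_{3/2}$.

The metric $e^{2\phi_\kappa}|dz|^2$ with $\phi_\kappa=-\log(1+\kappa|z|^2/4)$ has
curvature $\kappa$. We write $v(\kappa)$ for the constant value of
$\sqrt{\det_gh_1}$ on the complete simply connected surface of curvature
$\kappa$. On any simply connected surface of curvature $\kappa$, an exponential
map defined up to radius $r$, with $\kappa r^2<\pi^2$, embeds the model ball of
that radius isometrically, because the developing map is a left inverse.

A complete surface is \emph{$(L,\ell)$-regular} if each point is the centre of a
conformal embedding of $D_\ell$ in which $g=\rho|dz|^2$ with
$L^{-1}\le\rho\le L$. Balls of radius $s\le\ell/\sqrt L$ then have area at most
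$\pi L^2s^2$. In Sections~\ref{sec:kernel}--\ref{sec:local} we take $L\ge2$, and
constants depend only on $L$ unless stated otherwise.

\begin{lemma}[Charts from a curvature bound]\label{lem:charts}
If $|K|\le\ell^{-2}$ and the injectivity radius is at least $\ell$, the surface
is $(2,\ell/3)$-regular.
\end{lemma}
\begin{proof}
Solve $\Delta u=-K$ on $B(x,\ell/2)$ with zero boundary values. Since
$\Delta d(x,\cdot)^2\ge2$ there, the maximum principle gives $|u|\le1/8$. The
metric $e^{-2u}g$ is flat, and its exponential map at $x$ is defined on
$D_{\ell/3}$.
\end{proof}

\subsection{The response function}
\begin{proposition}[Cho--Jang {\cite[Section~10]{CJ}}]\label{prop:CJ}
\textup{(a)} For the plane metric $(1+s\cos(\xi\cdot z))|dz|^2$ with $\xi\ne0$,
the Lebesgue density of the area form of $h_1$ has mean value
$1-\frac{s^2}{18}|\xi|^4q(|\xi|^2)+O(s^3)$.

\textup{(b)} The function $q$ is smooth on $[0,\infty)$, with
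$q\le q(0)=\frac14$, $q'(0)=-\frac3{16}$ and $\tau^4q(\tau)\to-18$. It has one
positive zero $\tau_*\in(4,5)$, and this zero is simple.
\end{proposition}

In particular $m_\theta\ge c(\tau_*-\theta)$ for $\theta<\tau_*$, and $q<0$
beyond $\tau_*$. With $a=u+v-2uv$ and $b=uv$ one has $\iint(2b-a)\,du\,dv=0$, so
\eqref{eq:q} gives
\[
 \tfrac29q(\tau)=\iint\Bigl[(a-2b)\int_0^ae^{-s\tau}ds
 +(2b^2-2ab)e^{-a\tau}-b^2a\tau e^{-a\tau}\Bigr]du\,dv .
\]
Hence there are finite signed measures $\nu_0,\nu_1$ on $(0,1]$ with
\begin{equation}\label{eq:laplace}
 q(-\Delta)=\int P_s\,d\nu_0(s)+\int s\,\partial_sP_s\,d\nu_1(s).
\end{equation}

\begin{lemma}[Dependence on the conformal factor]\label{lem:lip}
For any metric $g$ on $M$, any $t>0$ and $\|f\|_\infty\le\frac12$,
\[
 \|q(-t\Delta_{(1+f)g})-q(-t\Delta_g)\|_{L^2\to L^2}\le C\|f\|_\infty ,
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
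By scaling take $t=1$. On $|\arg\lambda|\le3\pi/4$ the two resolvents have norm
at most $C/|\lambda|$. Their difference is
$(\lambda-\Delta_{(1+f)g})^{-1}\frac{-f}{1+f}\Delta_g(\lambda-\Delta_g)^{-1}$,
which has norm at most $C\|f\|_\infty/|\lambda|$. Integrate it against
$e^{s\lambda}$ and $s\lambda e^{s\lambda}$ along the boundary of the part of this
sector where $|\lambda|\ge1/s$, and use \eqref{eq:laplace}.
\end{proof}

\section{Parameter jets and locality of the Fisher tensor}\label{sec:kernel}
Call a surface \emph{admissible} if it is $(L,1)$-regular and $|K|\le L$. Its
balls grow at most exponentially in area. Let $G_\lambda$ denote
$(\lambda-\Delta)^{-1}$ and also its kernel, and put
\begin{equation}\label{eq:contour}
 p^{[j]}(x,y)=\frac1{2\pi i}\int_{\operatorname{Re}\sqrt\lambda=\alpha}
 \lambda^je^\lambda G_\lambda(x,y)\,d\lambda\qquad(\alpha\ge1).
\end{equation}
For $j=1,0,-1,-2$ these kernels are $\partial_tp_t|_{t=1}$, $p_1$,
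$\int_0^1p_s\,ds$ and $\int_0^1(1-s)p_s\,ds$. In this section $D^m$ is the $m$th
derivative at $f=0$ of a quantity computed for $(1+f)g$, in smooth directions
that are bounded in $C^2$. Kernels are densities with respect to the area of
their own metric. Set
\[
 \|f\|_x=\bigl\|(1+d(x,\cdot)^{-1})e^{-d(x,\cdot)^2/800}f\bigr\|_{L^{3/2}} .
\]

\begin{theorem}[Gaussian jets]\label{thm:jets}
On an admissible surface, with $d=d(x,y)$ and $-2\le j\le1$, the following hold.
\begin{enumerate}
\item[(a)] $|p^{[j]}|\le Ce^{-0.24d^2}\lg d$ and $p_1\ge ce^{-0.26d^2}$. If
$j\ge0$, then $|p^{[j]}|+|d_xp^{[j]}|\le Ce^{-0.24d^2}$.
\item[(b)] For $1\le m\le3$, the kernel $D^mp^{[j]}[f_1,\dots,f_m]$ and its
$x$-gradient are bounded by $Ce^{-0.24d^2}\prod_i\|f_i\|_x$, and
$|D^mJ_1(x)[f_1,\dots,f_m]|\le C\prod_i\|f_i\|_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the resolvent.} Let $\alpha=\operatorname{Re}\sqrt\lambda\ge1$ and
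$X=e^{-\alpha(d-2)}$. By finite propagation speed and the formula
\begin{equation}\label{eq:wave}
 G_\lambda=\lambda^{-1/2}\int_0^\infty e^{-s\sqrt\lambda}\cos(s\sqrt{-\Delta})\,ds,
\end{equation}
the operator $G_\lambda:L^2(B(x,1))\to L^2(B(y,1))$ has norm at most $X$. In a
conformal chart, $(\lambda-\Delta)w=\varphi$ reads
$\Delta_0w=\rho(\lambda w-\varphi)$. The interior $H^2$ estimate at $y$ and
duality therefore give $\|G_\lambda(\cdot,y)\|_{L^2(B(x,1))}\le C|\lambda|X$.

Now use the chart of radius $L^{-1/2}$ at $x$. If it contains $y$, with
coordinate $z_y$, add $\frac1{2\pi}\log|z-z_y|$ to $G_\lambda(\cdot,y)$. In
either case the resulting function has Euclidean Laplacian
$\lambda\rho G_\lambda(\cdot,y)$. The interior $H^2$ estimate, followed by the
$W^{2,4}$ estimate, bounds it and its gradient at $x$ by $C|\lambda|^3X$. Thus
\begin{equation}\label{eq:green}
 |G_\lambda(x,y)|\le C|\lambda|^3X\lg d,\qquad
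 |d_xG_\lambda(x,y)|\le C|\lambda|^3X(1+d^{-1}).
\end{equation}

\emph{Step 2: proof of \textup{(a)}.} For $\lambda=(\alpha+i\xi)^2$ one has
$|e^\lambda|=e^{\alpha^2-\xi^2}$. Taking $\alpha=1+d/2$ in \eqref{eq:contour}
produces the factor $Ce^{-d^2/4+Cd}$. For $j\ge0$ the logarithm of Step~1 does
not contribute, since $\int\lambda^je^\lambda d\lambda=0$. For the lower bound we
use the theorem of Cheeger and Yau \cite{CY}: if $K\ge-L$, then $p_1(x,y)$ is at
least the heat kernel at distance $d$ of the plane of curvature $-L$. That kernel
is at least $ce^{-d^2/4-Cd}$.

\emph{Step 3: kernel jets.} The resolvent kernel $G^f_\lambda$ of $(1+f)g$
satisfies
\[
 G_\lambda^f(x,y)=G_\lambda(x,y)-\lambda\int G_\lambda(x,z)f(z)G^f_\lambda(z,y)\,dA_g(z).
\]
Iterate this identity on a fixed contour, with $\alpha$ large enough to dominate
the area growth. By \eqref{eq:green} for $g$ and for nearby metrics, $p^{[j]}$
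and $d_xp^{[j]}$ are smooth in $f$. The derivative $D^mp^{[j]}$ is the sum, over
orderings of the $f_i$, of the integrals of $\prod_if_i(z_i)$ against
\[
 \frac{(-1)^m}{2\pi i}\int\lambda^{j+m}e^\lambda
 G_\lambda(z_0,z_1)\cdots G_\lambda(z_m,z_{m+1})\,d\lambda,\qquad z_0=x,\ z_{m+1}=y .
\]
For fixed points move the contour to $\alpha=1+S/2$, where
$S=\sum_id(z_i,z_{i+1})$. The last expression is then at most
$Ce^{-S^2/4+CS}\prod_i\lg d(z_i,z_{i+1})$. For its $x$-gradient, the first
logarithm is replaced by $1+d(x,z_1)^{-1}$. Since $S\ge d$ and $S\ge d(x,z_i)$,
\[
 e^{-S^2/4+CS}\le Ce^{-0.24d^2}\prod_{i=1}^me^{-d(x,z_i)^2/400}.
\]
Apply H\"older's inequality in $z_m,\dots,z_1$ successively, with the logarithms
in $L^6_{\rm loc}$. This proves the kernel bound in (b).

\emph{Step 4: the quotient.} We have
$J_1^f=\int(d_xp_1^f)^{\otimes2}(p_1^f)^{-1}(1+f)\,dA_g$. A derivative of the
integrand of order at most three is a sum of terms with $n+2$ kernel factors in
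the numerator and $p_1^{n+1}$ in the denominator, where $n\le3$. The Gaussian
exponent of such a term is at least $5(0.24)-4(0.26)=0.16$. The same bounds hold
at nearby metrics, which justifies differentiation under the integral and
completes the proof.
\end{proof}

\begin{lemma}[Locality]\label{lem:locality}
Suppose that two admissible surfaces contain a common ball $B(x,R)$ with $R\ge4$.
For $y\in B(x,R/4)$, their kernels $p^{[j]}(x,y)$ and the $x$-gradients of these
kernels differ by at most $Ce^{-R^2/5}$. Their tensors $J_1(x)$ differ by at most
$Ce^{-cR^2}$.
\end{lemma}
\begin{proof}
Waves issued from $B(x,1)$ agree until time $R-1$. By \eqref{eq:wave}, the
difference of the resolvents has norm at most $2e^{-\alpha(R-1)}$ from
$L^2(B(x,1))$ to $L^2(B(x,R))$. Its kernel solves the homogeneous equation in
each variable, so Step~1 bounds it and its gradient by
$C|\lambda|^3e^{-\alpha(R-1)}$. Take $\alpha=R/2$ in \eqref{eq:contour}.

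On $B(x,R/4)$ both heat kernels exceed $ce^{-R^2/60}$, so the Fisher integrands
differ there by at most $Ce^{-R^2/6}$. Outside this ball both integrands are at
most $Ce^{-0.22d^2}$.
\end{proof}

\section{A corrected density on the plane}\label{sec:plane}
On an admissible surface define
\[
 \mathsf w=\sqrt{\det\nolimits_gh_1}+2\int_0^1(1-s)P_sK\,ds .
\]
On a closed surface $\int\mathsf w\,dA=V_1+2\pi\chi$. By
Theorem~\ref{thm:jets}(a) and Lemma~\ref{lem:locality}, the ball $B(x,R)$
determines $\mathsf w(x)$ up to $O(e^{-cR^2})$.

Let $\mathcal U$ be the convex set of $\phi\in C_b^\infty(\mathbb C)$ with
$\|\phi\|_\infty+\|\Delta_0\phi\|_\infty<\eta$. Let $W(\phi)$ be the value
$\mathsf w(0)$ for the metric $e^{2\phi}|dz|^2$. By Theorem~\ref{thm:jets}(b) we
can fix $\eta\le1/10$ so that the matrix $h_1(0)$ is within $1/4$ of the identity
on $\mathcal U$. Put $\gamma=10^{-4}$ and $|u|_*=\sup e^{-\gamma|z|^2}|u(z)|$.

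\begin{lemma}[The first two variations]\label{lem:W}
\textup{(a)} For $\phi\in\mathcal U$ and $1\le m\le3$,
$|D^mW(\phi)[u_1,\dots,u_m]|\le C\prod_i|u_i|_*$. These forms therefore extend to
continuous functions of polynomial growth.

\textup{(b)} $W(0)=1$ and $DW(0)=0$.

\textup{(c)} The form $B=\frac12D^2W(0)$ satisfies $B(H,\cdot)=0$ for every
harmonic polynomial $H$.
\end{lemma}
\begin{proof}
(a) Since $K=-\Delta_g\phi$, integration by parts in $s$ gives
\begin{equation}\label{eq:W}
 W(\phi)=e^{-2\phi(0)}\sqrt{\det2J_1(0)}+2\phi(0)
 -2\int p^{[-1]}(0,y)\,\phi(y)e^{2\phi(y)}\,dy .
\end{equation}
Apply Theorem~\ref{thm:jets} and the chain rule.

(b) As in \cite[Lemma~2.4]{CJ}, the Lebesgue density $r=p_1e^{2\phi(y)}$
satisfies
\[
 \int r(x,y)\,y\,dy=x,\qquad
 \int r(0,y)|y|^2\,dy=4\int_0^1P_se^{-2\phi}(0)\,ds ,
\]
because $\Delta_gy=0$ and $\Delta_g|y|^2=4e^{-2\phi}$. At $\phi=0$ and $x=0$ the
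score is $y/2$. The variation in a direction $u$ is therefore
\[
 \operatorname{tr}\dot J_1=\int y\cdot\nabla_x\dot r\,dy-\frac14\int|y|^2\dot r\,dy
 =2\int_0^1P_su(0)\,ds .
\]
This is also the variation of $\sqrt{\det2J_1}$, so the variations in
\eqref{eq:W} cancel.

(c) Choose a holomorphic polynomial $F$ with $F(0)=0$ and
$\operatorname{Re}F'=H$, and put $\Psi_s(z)=z+sF(z)$. For small $s>0$ this map is
injective on $D_{2R}$, where $R=\log(1/s)$. For $u\in C_c^\infty$ let
$\phi_s=\zeta(z/R)(su\circ\Psi_s+\log|\Psi_s'|)$. The metrics defined by $\phi_s$
and $su$ are isometric on balls of radius $R/2$ about the origin, so
$W(\phi_s)-W(su)=o(s^2)$. Also $|\phi_s/s-u-H|_*\to0$. By (a) and (b),
$B(u+H,u+H)=B(u,u)$. Taking $u=0$ gives $B(H,H)=0$, and then $B(H,u)=0$.
\end{proof}

For $a\ne0$ put $\Gamma_a(z)=\frac1{2\pi}\log|1-z/a|$. For $|a|>1$ let
$\Gamma_a^{(N)}$ be $\Gamma_a$ minus its Taylor polynomial of degree $N$ at
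$z=0$, as in Weierstrass's primary factors. For $|a|\le1$ let
$\Gamma_a^{(N)}=\Gamma_a$. Put $\Omega(a)=\br a^{-100}\lg|a|$.

\begin{proposition}[The quadratic term as a form in curvature]\label{prop:b}
There is a kernel $b(a,a')$, symmetric and invariant under simultaneous
rotations, such that
\begin{gather}
 B(u,u)=\iint b(a,a')\,\Delta_0u(a)\,\Delta_0u(a')\,da\,da',\label{eq:brep}\\
 |b|+|a||\nabla_ab|+|a'||\nabla_{a'}b|\le C\,\Omega(a)\Omega(a').\label{eq:bbound}
\end{gather}
Here $u$ is any smooth function that has polynomial growth together with two
derivatives. The function $\beta(z)=\int b(-\xi,z-\xi)\,d\xi$ is the convolution
kernel of $-\frac49q(-\Delta_0)$.
\end{proposition}
\begin{proof}
Let $\|\cdot\|_Y$ be the Euclidean norm $\|\cdot\|_x$ at $x=0$, and let
$\|u\|_Z=\|e^{-2\gamma|z|^2}u\|_8$. By H\"older's inequality,
$\|u\|_Y\le C\|u\|_Z\le C|u|_*$. Since $DW(0)=0$, the Hessian may be computed, up
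to a factor $4$, in the variable $f=e^{2\phi}-1$. For $u_1(0)=u_2(0)=0$,
\eqref{eq:W} and Theorem~\ref{thm:jets} then give
\[
 |B(u_1,u_2)|\le C\|u_1\|_Y\|u_2\|_Y+C\int e^{-0.24|z|^2}|u_1u_2|\lg|z|\,dz
 \le C\|u_1\|_Y\|u_2\|_Z .
\]
Extend $B$ from such functions to $Y\times Z$ by continuity, and put
$b(a,a')=B(\Gamma_a,\Gamma_{a'})$.

One has $|a||\nabla_a\Gamma_a(z)|=|z|/(2\pi|z-a|)$. For $|a|\le1$ this gives
$|a|\|\nabla_a\Gamma_a\|_Y\le C$, while $\|\Gamma_a\|_Z\le C\lg|a|$. For $|a|>1$,
Lemma~\ref{lem:W}(c) lets us replace $\Gamma_a$ by $\Gamma_a^{(99)}$. This
function and $|a|\nabla_a\Gamma_a^{(99)}$ are $O(|z/a|^{100})$ on $|z|\le|a|/2$,
and the Gaussian weights control the remaining region. This proves
\eqref{eq:bbound}. For $u\in C_c^\infty$, formula \eqref{eq:brep} follows from
$u-u(0)=\int\Gamma_a\,\Delta_0u(a)\,da$. The general case follows by cutting off.

Now take $e^{2\phi}=1+s\cos(\xi\cdot z)$. The curvature term in $\mathsf w$
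integrates to zero over a period. By Lemma~\ref{lem:W} and \eqref{eq:brep},
applied to the translates of $\phi$, the mean of $\mathsf we^{2\phi}$ is
$1+\frac{s^2}8|\xi|^4\widehat\beta(\xi)+O(s^3)$. Comparison with
Proposition~\ref{prop:CJ}(a) gives $\widehat\beta(\xi)=-\frac49q(|\xi|^2)$.
\end{proof}

Apply these results to $\zeta(|\kappa|^{1/3}z)\phi_\kappa$, which equals
$-\kappa|z|^2/4+O(\kappa^2)$ in the norm $|\cdot|_*$. By locality,
\begin{equation}\label{eq:v}
 v(\kappa)+\kappa=1+\kappa^2\widehat\beta(0)+O(|\kappa|^3)=1-\kappa^2/9+O(|\kappa|^3).
\end{equation}

\section{The expansion under a curvature bound}\label{sec:local}

\begin{theorem}[Intrinsic expansion]\label{thm:local}
There are $\eps_0,c,C>0$, depending only on $L$, with the following property. If
$(M,g)$ is $(L,\ell)$-regular, $|\bar K|\le\ell^{-2}$ and
$\eps:=t(\|K\|_\infty+\ell^{-2})\le\eps_0$, then $h_t\ge g/2$ and
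\[
 \Bigl|V_t(g)-A\,v(t\bar K)+\frac{t^2}9\Q_t(g)\Bigr|
 \le C\eps t^2\Ca(g)+CAe^{-c\ell^2/t}.
\]
\end{theorem}

Replacing $g$ by $g/t$, we assume $t=1$ until the end of the proof, and write
$\kappa=\bar K$. Measure the local size of $k$ by
\[
 \delta(x)^2=\int_{B(x,\ell/\sqrt L)}\br{d(x,y)}^{-3}k(y)^2\,dA(y),\qquad
 R(x)=c_1\min\{\ell,\delta(x)^{-1/3}\}.
\]
The small constant $c_1$ is chosen below, and $\eps_0$ is chosen last. By
quadratic area growth and the definition of $R$,
\begin{equation}\label{eq:delta}
 \int_M\delta^2\,dA\le C\|k\|_2^2,\qquad\delta\le C\eps,\qquad
 R\ge c\eps^{-1/3},\qquad e^{-cR^2}\le C\delta^3+e^{-c'\ell^2}.
\end{equation}

\subsection{Adapted charts}
\begin{lemma}[A chart close to the model]\label{lem:adapted}
For each $x$ there is an orientation-preserving conformal embedding
$\psi_x:D_{2R(x)}\to M$ with $\psi_x(0)=x$ such that
\[
 \psi_x^*g=\varrho_x|dz|^2,\qquad\varrho_x=e^{2(\phi_\kappa+u)},\qquad
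 u(0)=0,\qquad|u(z)|\le C\delta(x)\br z^{5/2}.
\]
\end{lemma}
\begin{proof}
Start from a chart $g=\rho|dz|^2$ centred at $x$, with $L^{-1}\le\rho\le L$.
Restrict it to $D_r$, where $r=c_2\min\{\ell,\delta^{-1/3}\}$ and
$c_2\le1/(2L)$. For $F$ on $D_r$ put
\[
 [F]=\sup_{1\le s\le r}s^{-3/2}\|F\|_{L^2(D_s)},\qquad
 TF(z)=\int_{D_r}\Gamma_a^{(2)}(z)F(a)\,da .
\]
Then $[\rho k]\le C\delta$, $\Delta_0TF=F$ and $TF(0)=0$. On an annulus
$s<|a|\le2s$ with $s\ge1$, the $L^2(da)$ norm of $\Gamma_a^{(2)}(z)$ is at most
$Cs\min\{(|z|/s)^2,(|z|/s)^3\}$. On the unit disc it is at most $C\br z$. Summing
over dyadic $s$ gives $|TF(z)|\le C[F]\br z^{5/2}$.

The metric $e^{-2u}g$ has curvature $\kappa$ if
\[
 u=-T\bigl(\rho k+\rho\kappa(1-e^{-2u})\bigr).
\]
Consider the right side on the set $|u|\le C_1\delta\br z^{5/2}$, with $C_1$ a
large constant. There $|u|\le C\delta^{1/6}\le1$. In the norm
$\sup\br z^{-5/2}|u|$ its Lipschitz constant is at most $C|\kappa|r^2\le Cc_2^2$.
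For small $c_2$ it is a contraction of this set, and its fixed point is smooth by
elliptic regularity.

The metric $e^{-2u}g$ is comparable to $|dz|^2$ on $D_r$, so its exponential map
at $0$ embeds a model ball of radius $cr$. This embedding changes $|z|$ by a
bounded factor. It is the required $\psi_x$ when $c_1$ is small.
\end{proof}

If the initial charts are chosen among the translates of a finite atlas, $\psi_x$
is a Borel function of $x$. On $D_{2R}$, and for $1\le s\le2R$, we have
\begin{gather}
 -\Delta_0u=k\varrho_x+\kappa e^{2\phi_\kappa}(e^{2u}-1),\qquad
 \|k\|_{L^2(D_s)}\le C\delta s^{3/2},\qquad
 |\log\varrho_x|\le C\eps\br z^3,\label{eq:chart}\\
 d(x,\psi_x(z))=d_\kappa(|z|)\bigl(1+O(\delta\br z^{5/2})\bigr),\qquad
 d_\kappa(r)=\int_0^re^{\phi_\kappa(\sigma)}\,d\sigma .\label{eq:dist}
\end{gather}
The upper bound in \eqref{eq:dist} comes from the radial segment. For the lower
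bound, stop any path when it first meets the circle of radius $|z|$.

Put $\phi^0=\zeta(z/(c_1\ell))\phi_\kappa$ and $u_x=\zeta(z/R)u$. Choose $c_1$ so
that $2\phi^0\in\mathcal U$. Since $|u|+|\Delta_0u|\le C\eps^{1/6}$, interior
estimates give $|\nabla u|\le C\eps^{1/6}$ on $D_{3R/2}$. Hence
$\phi^0+u_x\in\mathcal U$. Moreover $|\phi^0|_*\le C|\kappa|$ and
$|u_x|_*\le C\delta$.

\subsection{Integration of the Taylor expansion}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Call a function of $x$ \emph{negligible} if it is
$O(\eps\delta(x)^2+e^{-c\ell^2})$. By \eqref{eq:delta}, its integral is within
the error of the theorem, and $e^{-cR^2}$ is negligible.

\emph{Step 1: the pointwise expansion.} The plane metric of $\phi^0+u_x$ agrees
with $\psi_x^*g$ on $D_R$. The metric of $\phi^0$ agrees with the model on
$D_{c_1\ell}$. Locality gives $h_1\ge g/2$. Together with Lemma~\ref{lem:W}(a) it
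also gives, up to a negligible term,
\begin{equation}\label{eq:taylor}
 \mathsf w(x)=v(\kappa)+\kappa+\mathcal L(u_x)+B(u_x,u_x),\qquad\mathcal L=DW(\phi^0).
\end{equation}
Since $\int\mathsf w\,dA=V_1+A\kappa$, it remains to integrate the last two terms.

\emph{Step 2: the linear term.} The functional $\mathcal L$ is rotation invariant
and does not depend on $x$. Since $DW(0)=0$, it satisfies
$|\mathcal L(u)|\le C|\kappa||u|_*$. Thus $\mathcal L(u)=\int\bar u(r)\,d\mu(r)$
for compactly supported $u$, where $\bar u$ is the circular mean and
$\int e^{\gamma r^2}d|\mu|\le C|\kappa|$.

For $0<r\le c_1\ell$ let $N_r$ be the radial solution of
$(\Delta_0+2\kappa e^{2\phi_\kappa})N_r=0$ on $D_r\setminus\{0\}$ with $N_r(r)=0$
and $N_r'(r)=1/(2\pi r)$. Then
\[
 sN_r'(s)=\frac1{2\pi}+2\kappa\int_s^re^{2\phi_\kappa}N_r(\sigma)\,\sigma\,d\sigma .
\]
As $|\kappa|r^2\le c_1^2$ is small, this gives $|sN_r'(s)|\le C$ and
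$|N_r(s)|\le C\log(r/s)$. Green's formula, $u(0)=0$ and \eqref{eq:chart} yield,
for $r\le R$,
\[
 \bar u(r)=-\int_{D_r}N_r\,(\Delta_0+2\kappa e^{2\phi_\kappa})u\,dz
 =\int_{D_r}N_r\bigl(k\varrho_x+O(|\kappa|u^2)\bigr)dz .
\]
Define $\Theta(d_\kappa(s))=\int_{(s,c_1\ell]}N_r(s)\,d\mu(r)$ for
$s\le c_1\ell$, and extend $\Theta$ by zero. It is locally Lipschitz on
$(0,\infty)$, with $|\Theta(s)|+|s\Theta'(s)|\le C|\kappa|e^{-cs^2}\lg s$.
Integrate the last display against $\mu$ over $[0,R]$. Truncation at $R$ costs
$O(e^{-cR^2})$. By \eqref{eq:chart} and \eqref{eq:dist}, replacing
$d_\kappa(|z|)$ by the true distance costs $O(|\kappa|\delta^2)$. Hence, up to a
negligible term,
\[
 \mathcal L(u_x)=\int_M\Theta(d(x,y))k(y)\,dA(y).
\]
Using \eqref{eq:dist} in the chart at $y$ instead, we find
\[
 \int_M\Theta(d(x,y))\,dA(x)
 =\int_{D_{c_1\ell}}\Theta(d_\kappa(|z|))e^{2\phi_\kappa}\,dz
 +O(\eps\delta(y)+e^{-c\ell^2}).
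\]
The first term on the right is independent of $y$, and $\int k\,dA=0$. Therefore
$\int\mathcal L(u_x)\,dA=O(\eps\|k\|_2^2+Ae^{-c\ell^2})$.

\emph{Step 3: the quadratic term.} By \eqref{eq:chart},
$-\Delta_0u_x=k\varrho_x+O(\eps\delta\br z^{5/2})$ on $D_R$. With the interior
$H^1$ estimate for the cutoff terms, we also have
$\|\Delta_0u_x\|_{L^2(D_s)}\le C\delta s^{7/2}$ for all $s\ge1$. Put
$S=\eps^{-1/20}$, which is much smaller than $R$. Proposition~\ref{prop:b} gives
\[
 B(u_x,u_x)=\iint_{B(x,S)^2}b(\psi_x^{-1}y,\psi_x^{-1}y')k(y)k(y')\,dA(y)\,dA(y')
 +O(\eps\delta^2).
\]
After integration in $x$, the main term is the quadratic form in $k$ with kernel
\[
 \mathcal K(y,y')=\int_{B(y,S)\cap B(y',S)}b(\psi_x^{-1}y,\psi_x^{-1}y')\,dA(x).
\]
This kernel vanishes for $d(y,y')\ge2S$.

In the integral write $x=\psi_y(\xi)$, $y'=\psi_y(z)$ and $n=1+|\xi|+|z|\le CS$.
The transition map $\Psi=\psi_x^{-1}\psi_y$ is holomorphic from $D_{2n}$ to
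$D_{Cn}$, and $\Psi(\xi)=0$. By \eqref{eq:chart},
$2\log|\Psi'|=\log\varrho_y-\log\varrho_x\circ\Psi=O(\eps n^3)$ there. The
interior estimate for the conjugate harmonic function gives
$\Psi'=e^{i\vartheta}(1+O(\eps n^3))$ on $D_n$, for some real $\vartheta$. Hence
\[
 \psi_x^{-1}y=-e^{i\vartheta}\xi\,(1+O(\eps n^3)),\qquad
 \psi_x^{-1}y'=e^{i\vartheta}(z-\xi)(1+O(\eps n^3)).
\]
By rotation invariance and \eqref{eq:bbound}, the integrand with respect to
$d\xi$ is $b(-\xi,z-\xi)+O(\eps n^3\Omega(\xi)\Omega(z-\xi))$. Outside the region
of integration $n\ge S/2$, so that $\eps n^{20}\ge c$. Finally
$\int n^{23}\Omega(\xi)\Omega(z-\xi)\,d\xi\le C$, by $n\le2\br\xi\br{z-\xi}$ and
Cauchy--Schwarz. It follows that
\begin{equation}\label{eq:Kbeta}
 \mathcal K(y,\psi_y(z))=\beta(z)+O(\eps\br z^{-3})\qquad\text{for }d(y,\psi_y(z))<2S .
\end{equation}

\emph{Step 4: comparison with $q(-\Delta_g)$.} Let $0<s\le1$. Apply
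Lemma~\ref{lem:locality} to $g/s$, and Theorem~\ref{thm:jets}(b) to the plane
metrics $s^{-1}e^{2\sigma(\phi^0+u_y)}|dz|^2$ for $0\le\sigma\le1$. We have
$|\phi^0+u_y|\le C\eps\br z^3$. So for $d=d(y,\psi_y(z))<2S$, the kernels of
$P_s$ and $s\partial_sP_s$ at $(y,\psi_y(z))$ differ from the Euclidean ones at
$(0,z)$ by at most
\[
 C\eps s^{-1}e^{-cd^2/s}+Cs^{-1}e^{-cR(y)^2/s}
 \le C\eps\bigl(s^{-1}e^{-cd^2/s}+\br d^{-3}\bigr).
\]
For $d\ge2S$ the kernels themselves are at most $C\eps s^{-1}e^{-cd^2/s}$. By
\eqref{eq:laplace}, \eqref{eq:Kbeta} and Proposition~\ref{prop:b}, the kernel of
$\mathcal K+\frac49q(-\Delta_g)$ is thus bounded by
\[
 C\eps\Bigl(\br d^{-3}\mathbf 1_{d<2S}+\int s^{-1}e^{-cd^2/s}\,d(|\nu_0|+|\nu_1|)(s)\Bigr).
\]
Schur's test bounds its operator norm by $C\eps$. Hence
$\int B(u_x,u_x)\,dA=-\frac19\Q_1(g)+O(\eps\|k\|_2^2)$, and \eqref{eq:taylor}
proves the theorem.
\end{proof}

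\begin{corollary}[The regularity needed for the Calabi limit]\label{cor:sharp}
Let $\mathscr G$ be a family of metrics on $M$ of area $A$, with
$|K|\le\ell^{-2}$ and injectivity radius at least $\ell$. Uniformly on
$\mathscr G$,
\[
 V_t(g)=A-2\pi\chi(M)t-\tfrac49t^2\br{K,q(-t\Delta_g)K}+O(t^3).
\]
The expansion \eqref{eq:CJ} holds uniformly on $\mathscr G$ if and only if
$\sup_{\mathscr G}\|\nabla K\|_2<\infty$.

Suppose also that $g_c\in\mathscr G$ and that $\|(-\Delta_g)^{\sigma/2}K\|_2$ is
bounded on $\mathscr G$ for some $\sigma>0$. Then, for small $t$ and
$\epsilon\ge0$, every $g\in\mathscr G$ with $E_t(g)\le E_t(g_c)+\epsilon$
satisfies $\Ca(g)\le C_{\mathscr G,\sigma}(\epsilon+t^\sigma)$.
\end{corollary}
\begin{proof}
The expansion follows from Lemma~\ref{lem:charts}, Theorem~\ref{thm:local} and
\eqref{eq:v}. So \eqref{eq:CJ} holds uniformly exactly when
$t^{-1}\br{K,(1-4q(-t\Delta_g))K}$ is uniformly bounded for small $t$. Since
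$0\le1-4q(\tau)\le C\tau$, this quantity is at most $C\|\nabla K\|_2^2$. For each
$g$ it tends to $\frac34\|\nabla K\|_2^2$ as $t\to0$. This proves the
equivalence. For the last assertion use $4q(\tau)\ge\frac12-C_\sigma\tau^\sigma$
in Theorem~\ref{thm:local}.
\end{proof}

\section{The second variation and the exponential error}\label{sec:second}
From now on, norms and inner products refer to $g_c$, and constants may also
depend on the data listed in the introduction. A metric $g_f$ with
$L^{-1}\le1+f\le L$ is $(2L,\ell)$-regular for a fixed $\ell$ with
$|\bar K|\le\ell^{-2}$. Suppose that $\eps=t(1+\|K_{g_f}\|_\infty)$ is small.
Theorem~\ref{thm:local}, applied to $g_f$ and to $g_c$, gives
\begin{equation}\label{eq:rough}
 |E_t(g_f)-E_t(g_c)-\Q_t(g_f)|\le C\eps\Ca(g_f)+Ce^{-4c'/t}
\end{equation}
for some $c'>0$. Theorem~\ref{thm:jets}(b) for $g_f/t$, together with
$h_t\ge g_f/2$, gives
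\begin{equation}\label{eq:crude}
 |D^jE_t(g_f)[f_1,\dots,f_j]|\le Ct^{-2}\prod_i\|f_i\|_\infty\qquad(1\le j\le3).
\end{equation}
Here derivatives are taken with respect to $f$. We use \eqref{eq:crude} for
perturbations too small to be seen by \eqref{eq:rough}. Write
$\mathsf q_t(f)=\br{\cP f,q(-t\Delta_c)\cP f}$.

\subsection{Curvature and the conformal factor}
\begin{lemma}[Linearization]\label{lem:linear}
Let $g_m$ have constant curvature $\bar K$, let $w$ have mean zero, and suppose
that $\|m\|_{C^2}+\|w\|_\infty\le r\le\frac12$. Then the metric $g_{m+w}$
satisfies
\[
 \|k+\tfrac12\cP w\|_2\le Cr\|w\|_{H^2},\qquad
 |\Q_t(g_{m+w})-\mathsf q_t(w)|\le Cr\|w\|_{H^2}^2 .
\]
\end{lemma}
\begin{proof}
The curvature of $g_f$ is given by
\begin{equation}\label{eq:curv}
 (1+f)k=-\tfrac12\cP f+\tfrac12\Delta_c\bigl(f-\log(1+f)\bigr).
\end{equation}
Subtract this identity for $f=m$ from the one for $f=m+w$. The last terms differ
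pointwise by at most $Cr(|w|+|\nabla w|+|\Delta_cw|)+C|\nabla w|^2$. Now use
$\|\nabla w\|_4^2\le C\|w\|_\infty\|w\|_{H^2}$. The second estimate follows from
the first and Lemma~\ref{lem:lip}.
\end{proof}

Call $g_f$ \emph{centred} if $f$ is orthogonal to $\ker\cP$. This is automatic
when $\chi(M)\le0$. On the sphere it means that the area measure has centre of
mass zero. The round metrics of area $A$ conformal to $g_c$ are the $g_m$ with
\begin{equation}\label{eq:mobius}
 1+m(x)=\frac{1-|a|^2}{(1-a\cdot x)^2},\qquad x\in S^2,\quad a\in\mathbb R^3,\quad|a|<1 .
\end{equation}

\begin{lemma}[Distance to constant curvature]\label{lem:rigid}
Let $L^{-1}\le1+f\le L$. If $g_f$ is centred, then
$\|f\|_{H^2}\le C\Ca(g_f)^{1/2}$. On the sphere, $g_f$ can be centred by a
M\"obius map from a compact set depending on $L$. In all cases $f=m+w$ with
$\|w\|_{H^2}\le C\Ca(g_f)^{1/2}$. Here $m=0$ if $\chi(M)\le0$, and on the sphere
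$m$ has the form \eqref{eq:mobius} with $|a|\le\min\{1-c,C\|f\|_\infty\}$.
\end{lemma}
\begin{proof}
Write $1+f=e^{2u}$, so that $-\Delta_cu-\bar K(e^{2u}-1)=ke^{2u}$. By the
interpolation inequality above, $\|f\|_{H^2}\le C\|u\|_{H^2}$. If $\bar K\le0$,
multiplication by $u$ gives $\|\nabla u\|_2^2\le C\|k\|_2\|u\|_2$. Poincar\'e's
inequality for $f$ gives $\|u\|_2\le C\|\nabla u\|_2$. The equation then yields
$\|u\|_{H^2}\le C\|k\|_2$.

On the sphere the equation gives $\|u\|_{H^2}\le C(1+\|k\|_2)$, which suffices
unless $\|k\|_2$ is small. Along a sequence of centred metrics with
$\|k\|_2\to0$, a subsequence of the functions $u$ converges uniformly to a
centred round solution, that is, to $0$. So $\|f\|_\infty$ is small when
$\|k\|_2$ is. Lemma~\ref{lem:linear} then gives
$\|f\|_{H^2}\le C\|\cP f\|_2\le C\|k\|_2+\frac12\|f\|_{H^2}$.

By Hersch's lemma \cite{He}, some M\"obius map $\Phi$ makes $\Phi^*g_f$ centred.
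Such maps stay in a compact set, since along a divergent sequence the area would
concentrate at a point. Applying the centred case and undoing $\Phi$ gives the
decomposition. The centre of mass of $\Phi^*g_c$ is $O(\|f\|_\infty)$ and has
length at least $c|a|$, which bounds $|a|$.
\end{proof}

\subsection{Proof of Theorem A}
\begin{proof}
\emph{Step 1: symmetries.} On a round sphere or a flat torus, $DE_t$ is an
invariant measure. It therefore vanishes on area-preserving variations. On the
sphere this gives $DE_t(g_m)[f]=0$ for all $m$ in \eqref{eq:mobius} and all $f$
of mean zero. Differentiating in $a$ shows that first spherical harmonics lie in
the kernel of the bilinear form $D^2E_t(g_c)$. So it suffices to prove
\eqref{eq:hess} for $f\perp\ker\cP$. Normalize $\|\cP f\|_2=1$, so that
$\|f\|_{H^2}\le C$.

\emph{Step 2: the variations at $g_c$.} Put $s=e^{-c'/t}$, and let $f'$ be the
part of $f$ with eigenvalues at most $1/s$. By Sobolev embedding,
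\[
 \|f'\|_{C^2}\le C\|f'\|_{H^4}\le C/s,\qquad
 \|f-f'\|_\infty\le C\|f-f'\|_{H^{3/2}}\le Cs^{1/4}.
\]
The metrics $g_{\sigma f'}$ with $|\sigma|\le s$ thus have uniformly bounded
curvature. We compute $E_t(g_{\pm sf'})-E_t(g_c)$ in two ways: by Taylor's
formula with \eqref{eq:crude}, and by \eqref{eq:rough} with
Lemma~\ref{lem:linear}. The result is
\[
 \pm sDE_t(g_c)[f']+\tfrac12s^2D^2E_t(g_c)[f',f']=s^2\mathsf q_t(f')+O(ts^2).
\]
Adding and subtracting the two identities gives
$\frac12D^2E_t(g_c)[f',f']=\mathsf q_t(f')+O(t)$ and $DE_t(g_c)[f']=O(s)$.
Replacing $f'$ by $f$ changes the two variations by $O(t^{-2}s^{1/4})$, and
changes $\mathsf q_t$ by at most $\sup_{\tau\ge t/s}|q(\tau)|\le Ct$. This proves
\eqref{eq:hess}. With Step~1 it also proves
\begin{equation}\label{eq:first}
 |DE_t(g_c)[f]|\le\omega_t\|\cP f\|_2 .
\end{equation}

\emph{Step 3: proof of \eqref{eq:A}.} If $\Ca(g_f)\ge t^8$, the last term of
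\eqref{eq:rough} is at most $Ct\Ca(g_f)$, and we are done. Otherwise centre the
metric, which changes no term of \eqref{eq:A}. By Lemma~\ref{lem:rigid},
$\|f\|_\infty\le C\|f\|_{H^2}\le Ct^4$. Apply the interpolation inequality
\begin{equation}\label{eq:landau}
 \|\nabla u\|_\infty^2\le C\|u\|_\infty(\|\Delta_cu\|_\infty+\|u\|_\infty)
\end{equation}
to $\log(1+f)$. It gives $\|\nabla f\|_\infty^2+\|\Delta_cf\|_\infty\le C\eps/t$.
So \eqref{eq:crude} holds along $g_{\sigma f}$ for $0\le\sigma\le1$, and Taylor's
formula with \eqref{eq:hess} yields
\[
 E_t(g_f)-E_t(g_c)=DE_t(g_c)[f]+\mathsf q_t(f)+O(t\|f\|_{H^2}^2).
\]
Now \eqref{eq:first} and Lemmas~\ref{lem:linear} and~\ref{lem:rigid} give
\eqref{eq:A}, after decreasing the constant in $\omega_t$.
\end{proof}

\section{Stability on resolved bands}\label{sec:bands}
Put $\Lambda^2=\theta/t$, and take $t$ so small that $\Lambda$ is large. We use
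the Bernstein inequality $\|\Delta_cf\|_\infty\le C\Lambda^2\|f\|_\infty$ on
$X_{t,\theta}$. It follows from the standard bound
$C_F\Lambda^2\br{\Lambda d}^{-3}$ for the kernel of
$F(\sqrt{-\Delta_c}/\Lambda)$, where $F\in C_c^\infty$ is even \cite{CGT}. With
\eqref{eq:curv} and \eqref{eq:landau} it gives, for $f\in X_{t,\theta}$ and
$L^{-1}\le1+f\le L$,
\begin{equation}\label{eq:bern}
 \eps=t(1+\|K_{g_f}\|_\infty)\le C(\theta\|f\|_\infty+t).
\end{equation}

On the sphere the functions $m$ in \eqref{eq:mobius} are not band limited, and we
need to control their tails. By Rodrigues' formula, the $n$th Legendre
coefficient of $(1-|a|s)^{-2}$ is
\[
 \frac{(2n+1)(n+1)|a|^n}{2^{n+1}}\int_{-1}^1\frac{(1-s^2)^n}{(1-|a|s)^{n+2}}\,ds .
\]
Since $1-s^2\le2(1-|a|s)$, the components $m_n$ of degree $n\ge1$ satisfy
\begin{equation}\label{eq:tail}
 \|m_{n+1}\|_2\le(1+C/n)\,|a|\,\|m_n\|_2 .
\end{equation}

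\begin{proof}[Proof of Theorem B]
Write $f=m+w$ as in Lemma~\ref{lem:rigid}. On the sphere let $l$ be the largest
degree in $X_{t,\theta}$, so that $w_n=-m_n$ for $n>l$. Since $q\le\frac14$, we
always have $\Q_t\le\Ca$. Also
$\omega_t\Ca^{1/2}\le m_\theta\Ca+\omega_t$ for $\theta<\tau_*$ and small $t$. By
Theorem~A, it therefore suffices to show in cases (i) and (ii) that $\eps$ is
small and that $\Q_t-C\eps\Ca\ge3m_\theta\Ca$.

\emph{Step 1: case \textup{(i)}.} Here $\|m\|_{C^2}+\|w\|_\infty\le Cr$.
Lemmas~\ref{lem:linear} and~\ref{lem:rigid} give
\[
 \|\cP w\|_2^2=(4+O(r))\Ca(g_f),\qquad\Q_t(g_f)=\mathsf q_t(w)+O(r)\Ca(g_f).
\]
If $\chi(M)\le0$, then $\cP w\in X_{t,\theta}$. On the sphere, \eqref{eq:tail}
shows that the part of $\cP w$ of degree above $l+1$ has norm at most
$Cr\|\cP w_{l+1}\|_2$. The eigenvalue $\lambda$ of degree $l+1$ satisfies
$t\lambda\le\theta+C\sqrt t$. In every genus we obtain
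\[
 \Q_t(g_f)\ge(4m_\theta-Cr-C\sqrt t)\Ca(g_f).
\]
Since $m_\theta\ge c(\tau_*-\theta)$, this and \eqref{eq:bern} prove the claim
when $c_0$ and then $t_*$ are small.

\emph{Step 2: case \textup{(ii)}.} Constants may now depend on $r$. We have
$\|w\|_{H^3}\le C\Lambda\|w\|_{H^2}$. This is clear when $m=0$. On the sphere the
ratio in \eqref{eq:tail} is at most $1-c$ for $n>l$, so the part of $w$ above
degree $l$ has $H^3$ norm at most $Cl^3\|w_{l+1}\|_2$.

Write $g_f=e^{2u}g_m$, so that $k=-e^{-2u}\Delta_{g_m}u+\bar K(e^{-2u}-1)$. The
function $u=\frac12\log(1+w/(1+m))$ is bounded, and $m$ is bounded in every
$C^j$. The Gagliardo--Nirenberg--Moser inequalities give
\[
 \|\nabla k\|_2\le C\|u\|_{H^3}\le C\|w\|_{H^3}\le C\Lambda\Ca(g_f)^{1/2}.
\]
Since $4q(\tau)\ge1-C\tau$, it follows that $\Q_t\ge(1-C\theta)\Ca$. As
$3m_\theta\le\frac34$, this and \eqref{eq:bern} prove the claim for small $\theta$
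and $t$.

\emph{Step 3: instability for $r>1-\theta/\tau_*$.} Choose $\sigma$ and $\tau$
with $1-r<\sigma<1$ and $\tau_*<\tau<\theta/\sigma$. Choose a smooth $f_0$ of
mean zero with $\|f_0\|_\infty<r$ and $1+f_0=\sigma$ on a small disc $U$, and put
$g'=g_{f_0}$. Let $S$ be a multiple of a distance function, smooth on $U$, with
$|\nabla S|_{g'}^2=\tau$. Let $\varphi_t=b\cos(S/\sqrt t)$ with
$0\ne b\in C_c^\infty(U)$.

The operator $t\Delta_{g'}+\tau$ sends $be^{iS/\sqrt t}$ to
$\sqrt t\,b_1e^{iS/\sqrt t}$, with $b_1$ bounded in $C_c^\infty(U)$. By
iteration,
\begin{equation}\label{eq:quasi}
 \|(t\Delta_{g'}+\tau)^n\varphi_t\|_2=O(t^{n/2})\qquad\text{for every }n .
\end{equation}
On $U$ we have $t\Delta_c+\sigma\tau=\sigma(t\Delta_{g'}+\tau)$, and
$0<\sigma\tau<\theta$. So the orthogonal projection $\Pi$ onto $X_{t,\theta}$
changes $\varphi_t$ by $O(t^n)$ in $C^2$, for every $n$. The same is true of the
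smooth function $f_0$.

Fix $N>0$ and put $f_t=\Pi(f_0+Nt\varphi_t)$. Then $f_t\to f_0$ uniformly, and
the curvature of $g_{f_t}$ is $K_{g'}+\frac{N\tau}{2\sigma}\varphi_t+o(1)$
uniformly. The functions $\varphi_t$ tend weakly to zero. By Theorem~A,
Lemma~\ref{lem:lip} and \eqref{eq:quasi},
\[
 E_t(g_{f_t})-E_t(g_c)\longrightarrow
 \Ca(g')+\frac{N^2\tau^2q(\tau)}{2\sigma^2}\int_Ub^2\,dA_{g'} .
\]
Since $q(\tau)<0$ and $N$ is arbitrary, the infimum tends to $-\infty$.
\end{proof}

\section{The limits of the variational problem}\label{sec:limits}

\subsection{Unbounded Fisher volume}
We place almost all of the area in many very small discs. In the limit the
transition density acquires the logarithmic singularity of a Green function,
whose Fisher information is infinite.

\begin{proof}[Proof of Theorem C(i)]
\emph{Step 1: the metrics.} Take a maximal $1/n$-separated set $\{x_i\}$ in
$(M,g_c)$. Its Voronoi cells have areas $a_i\asymp n^{-2}$. Put
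$r_i=e^{-2\pi/a_i}$, and choose smooth $0\le\sigma_i\le Ca_ir_i^{-2}$, supported
in $B(x_i,r_i)$, with integral $a_i$. Let
\[
 g_n=\rho_ng_c,\qquad\rho_n=\frac1n+\Bigl(1-\frac1n\Bigr)\sum_i\sigma_i .
\]
These metrics have area $A$, and $\rho_n\,dA_c\to dA_c$ weakly. Write $\Delta_n$
and $P_t^n$ for their Laplacians and heat semigroups.

Let $\mathcal G$ be the Green operator of $-\Delta_c$. Its kernel is
$\frac1{2\pi}\log(1/d)+O(1)$. Fix a continuous $\varphi$ and consider
$\mathcal G(\varphi\rho_n)(x)$. The discs other than the one nearest to $x$
contribute a Riemann sum. It converges to $\mathcal G\varphi(x)$ uniformly in
$x$, because the centres are separated and the logarithm is integrable. Since
$\frac{a_i}{2\pi}\log(1/r_i)=1$, the nearest disc contributes $O(1)$, and it
contributes $\varphi(x)+o(1)$ when it contains $x$. Hence
\begin{equation}\label{eq:trap}
 \|\mathcal G(\varphi\rho_n)\|_\infty=O(1),\qquad
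 \|\mathcal G(\varphi\rho_n)-\varphi-\mathcal G\varphi\|_{L^2(g_n)}\to0 .
\end{equation}
Taking $\varphi=1$ gives
$\|\nabla\mathcal G\rho_n\|_2^2=\int\rho_n\mathcal G\rho_n\,dA_c\le C$. Thus every
smooth $w$ satisfies
\begin{equation}\label{eq:means}
 \Bigl|\int w\,(\rho_n-1)\,dA_c\Bigr|\le C\|\nabla w\|_2 .
\end{equation}

\emph{Step 2: the limit of the semigroups.} Let $-\Delta_c\varphi=\mu\varphi$
with $\mu>0$, and put $\nu=\mu/(1+\mu)$. Let $\varphi_n$ be $\varphi$ minus its
$g_n$-mean, which tends to zero. Put $U_n=\mathcal G(\varphi_n\rho_n)$. Then
$-\Delta_nU_n=\varphi_n$, and \eqref{eq:trap} gives
$\|\nu U_n-\varphi\|_{L^2(g_n)}\to0$. So $(\Delta_n+\nu)U_n\to0$ in $L^2(g_n)$,
and the spectral measure of $\varphi$ for $-\Delta_n$ concentrates at $\nu$.

Consequently $w_n=P_t^n\varphi-\nu e^{-t\nu}U_n$ and $\Delta_nw_n$ both tend to
zero in $L^2(g_n)$. The Dirichlet integral is conformally invariant, so
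$\|\nabla w_n\|_2\to0$. By \eqref{eq:means}, $w_n\to0$ in $H^1(g_c)$. Also
$U_n\to\varphi/\mu$ in $W^{1,1}(g_c)$, since $\mathcal G$ is compact from
measures to $W^{1,1}$. We conclude that $P_t^n\varphi\to T\varphi$ in
$W^{1,1}(g_c)$ for all finite sums $\varphi$ of eigenfunctions, where $T$ has
multiplier $(1+\mu)^{-1}e^{-t\mu/(1+\mu)}$. Equivalently,
\[
 T=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}(1-\Delta_c)^{-j-1}.
\]
All these operators are Markov, so $P_t^n\varphi\to T\varphi$ in $L^1(g_c)$ for
every continuous $\varphi$.

\emph{Step 3: divergence of the Fisher tensor.} The terms with $j\ge1$ have a
bounded kernel with bounded $x$-gradient. So near $y=x$ we have
$T(x,y)\asymp\log(1/d)$. For a unit vector $e$ at $x$, we also have
$|\partial_eT(x,y)|\ge c/d$ on a sector about $e$. Thus
$\int(\partial_eT)^2/T\,dA_c(y)=\infty$. Let $\mathcal F$ be a countable set of
finite sums of eigenfunctions that is dense in $C(M)$. By duality,
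\begin{equation}\label{eq:sup}
 \sup_{\varphi\in\mathcal F}\bigl(2\partial_eT\varphi(x)-T(\varphi^2)(x)\bigr)=\infty .
\end{equation}
On the other hand, $(\partial_ep)^2/p\ge2\varphi\,\partial_ep-\varphi^2p$ gives
\[
 J_t^{g_n}(x)(e,e)\ge2\partial_eP_t^n\varphi(x)-P_t^n(\varphi^2)(x).
\]
By Step~2, every subsequence has a further subsequence along which the right side
converges, for almost every $x$ and all $\varphi\in\mathcal F$, uniformly in $e$.
By \eqref{eq:sup} and compactness of the unit circle, the smaller eigenvalue of
$J_t^{g_n}(x)$ relative to $g_c$ then tends to infinity almost everywhere.
Fatou's lemma gives $V_t(g_n)\to\infty$.
\end{proof}

\subsection{Hyperbolic metrics need not be critical}
\begin{proof}[Proof of Theorem C(ii)]
Let $\varphi_1,\varphi_2$ be normalized eigenfunctions for $\lambda_1,\lambda_2$.

\emph{Step 1: $d\varphi_1\wedge d\varphi_2\not\equiv0$.} Otherwise
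$\varphi_2=F(\varphi_1)$ on an open set where $d\varphi_1\ne0$, and
$F''|\nabla\varphi_1|^2=\lambda_1\varphi_1F'-\lambda_2F$. By analyticity and
orthogonality, $F$ is not affine. So on a smaller open set both
$|\nabla\varphi_1|$ and $\Delta_c\varphi_1$ are functions of $\varphi_1$. The
level curves there are parallel and have constant geodesic curvature, so they are
orbits of a Killing field. By analyticity this field annihilates the lift of
$\varphi_1$ to the hyperbolic plane. The Killing fields with this property form a
subspace invariant under the deck group, which acts irreducibly on
$\mathfrak{sl}_2(\mathbb R)$. Hence $\varphi_1$ is constant, a contradiction.

It follows that $\lambda_1\varphi_1^2+\lambda_2\varphi_2^2$ is not constant.
Choose a nonconstant eigenfunction $f$ that is not orthogonal to it. Along
$g_{sf}$, at $s=0$,
\[
 \partial_s(\lambda_1+\lambda_2)=-\int f(\lambda_1\varphi_1^2+\lambda_2\varphi_2^2)\,dA_c\ne0 .
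\]

\emph{Step 2: large times.} The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
 V_t=2t\int_M\Bigl(\frac12\iint
 \frac{|d_xp_t(x,y)\wedge d_xp_t(x,y')|^2}{p_t(x,y)\,p_t(x,y')}\,dA(y)\,dA(y')\Bigr)^{1/2}dA(x).
\end{equation}
Fix $\lambda'\in(\lambda_2,\lambda_3)$. A contour integral around the rest of the
spectrum shows that, as $t\to\infty$,
\[
 p_t=A^{-1}+e^{-\lambda_1t}\varphi_1\otimes\varphi_1
 +e^{-\lambda_2t}\varphi_2\otimes\varphi_2+O(e^{-\lambda't})
\]
in $C^1$, with the same bound for the $s$-derivative of the remainder. Since
$d\varphi_1\wedge d\varphi_1=0$, the wedge product in \eqref{eq:CB}, multiplied
by $e^{(\lambda_1+\lambda_2)t}$, has bounded $s$-derivative and converges to
\[
 (d\varphi_1\wedge d\varphi_2)(x)\,
 \bigl(\varphi_1(y)\varphi_2(y')-\varphi_2(y)\varphi_1(y')\bigr)\not\equiv0 .
\]
The inner expression in \eqref{eq:CB} is a norm, and hence is Lipschitz in its
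argument. Therefore $\partial_s\log V_t=-t\,\partial_s(\lambda_1+\lambda_2)+O(1)$,
which is nonzero for large $t$.

\emph{Step 3: other times.} The kernels $p_t$ and $\partial_sp_t$ are real
analytic in $t>0$ with values in $C^1(M\times M)$. Moreover $p_t>0$, and $J_t$ is
positive definite because the differentials of the eigenfunctions span each
cotangent space. So $DV_t(g_c)[f]$ is real analytic in $t$, and by Step~2 its
zeros are discrete.

For small $t$ we have $f\in X_{t,\theta}$, and $\Ca(g_{sf})=O(s^2)$. Either
\eqref{eq:A} or \eqref{eq:B} with $\omega_t=0$ would thus force $DE_t(g_c)[f]=0$
for all small $t$.

It remains to produce examples. Schoen, Wolpert and Yau \cite{SWY} proved that,
in fixed genus $\mathsf g$ and for $1\le j\le2\mathsf g-3$, the eigenvalue
$\lambda_j$ is comparable to the least total length of disjoint simple closed
geodesics cutting the surface into $j+1$ pieces. For $\mathsf g\ge3$, pinch two
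disjoint separating geodesics to lengths $l_1\ll l_2\ll1$, keeping the other
Fenchel--Nielsen coordinates fixed. Then $\lambda_1\asymp l_1$,
$\lambda_2\asymp l_2$ and $\lambda_3\ge c$.
\end{proof}

\begin{thebibliography}{MPR}
\bibitem[BV]{BV} A.~O. Barvinsky and G.~A. Vilkovisky, \emph{Covariant
perturbation theory (II). Second order in the curvature. General algorithms},
Nuclear Phys. B \textbf{333} (1990), 471--511.
\bibitem[BK]{BK} L. Boutet de Monvel and E.~Ya. Khruslov, \emph{Averaging of the
diffusion equation on Riemannian manifolds of complex microstructure}, Trans.
Moscow Math. Soc. \textbf{58} (1997), 137--161.
\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982),
15--53.
\bibitem[CY]{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat
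kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.
\bibitem[CJ]{CJ} G. Cho and H.~C. Jang, \emph{Statistical uniformization of
surfaces by heat-kernel Fisher information}, arXiv:2610.37520.
\bibitem[CK]{CK} B. Chow and R. Koirala, \emph{The Fisher metric of the Ricci
flow heat kernel}, arXiv:2608.14478.
\bibitem[CZ]{CZ} A. Codello and O. Zanusso, \emph{On the non-local heat kernel
expansion}, arXiv:1203.2034.
\bibitem[Ge]{Ge} J. Ge, \emph{Heat kernel geometry and Gromov's volume growth
conjecture}, arXiv:2608.13553.
\bibitem[He]{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B
\textbf{270} (1970), A1645--A1648.
\bibitem[ISS]{ISS} M. Itoh, H. Satoh and Y. Shishido, \emph{A note on the Fisher
information metric and heat kernels}, Int. J. Pure Appl. Math. \textbf{46}
(2008), 347--353.
\bibitem[Kh]{Kh} A. Khrabustovskyi, \emph{Periodic Riemannian manifold with
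preassigned gaps in spectrum of Laplace--Beltrami operator}, arXiv:1105.2431.
\bibitem[MPR]{MPR} V. Menkovski, J.~W. Portegies and M.~R. Ravelonanosy,
\emph{Small time asymptotics of the entropy of the heat kernel on a Riemannian
manifold}, arXiv:2209.11509.
\bibitem[SWY]{SWY} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on
the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. \textbf{36}
(1980), 279--285.
\end{thebibliography}

\end{document}
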